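# The Goldstone–Jaffe theorem for circular electromagnetic waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a homogeneous electromagnetic waveguide with circular cross-section and perfectly conducting wall, built around an arbitrary space curve. We prove that, unless the curve is a straight line, the Maxwell operator has non-zero spectrum strictly below the cutoff frequency of the straight guide. In particular, every bent and asymptotically straight circular waveguide supports a trapped mode. The result holds for all curvatures for which the tube does not overlap itself, and requires neither planarity nor any symmetry. We also bound the eigenvalues by those of a one-dimensional problem, and show that slowly decaying curvature creates infinitely many of them. The proof reduces the problem to two inequalities on the disc in which the curvature is only a parameter. These follow from the positivity of a few explicit quadratic forms in at most four variables.

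**Keywords:** Electromagnetic waveguides, Maxwell's equations, trapped modes, curvature-induced bound states, Zernike polynomials.

## 1 Introduction and main results

### 1.1 Motivations and state of the art

A basic fact about quantum waveguides is that bending binds: the Dirichlet Laplacian in a bent, asymptotically straight tube has an eigenvalue below its essential spectrum. This was discovered for thin strips by Exner and Šeba [7]. Goldstone and Jaffe [10] showed that no smallness assumption is needed, and their variational argument was developed in [6, 4].

Goldstone and Jaffe also asked what happens for Maxwell's equations. For a rectangular guide bent in a suitable plane, separation of variables reduces the question to the scalar one [8, 10]. They could not treat other geometries, and expected the answer to depend delicately on shape and curvature. Curved circular guides have long been studied by formal expansions in the curvature [12].

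The first general result is due to Briet, Cassier, Ourmières-Bonafos and Zaccaron [3]. They identify the essential spectrum of bent and twisted guides and give a sufficient condition for discrete spectrum. This condition requires that $\mathbf X=\int_{\partial\omega}\mathbf n|\psi|^2$ be non-zero, where $\psi$ is a first non-constant Neumann eigenfunction of the cross-section $\omega$. For the disc, $\mathbf X=0$ for every such $\psi$. Bonnet-Ben Dhia, Chesnel and Fliss [1] construct trapped modes in product domains, in guides with resonators and in certain junctions. A recent survey is given in [9]. To our knowledge, the question was left open for the round pipe.

We answer it for all admissible space curves. Two features separate the problem from the scalar one. First, restoring the divergence-free condition costs energy of the same order as the gain produced by bending. Second, the fundamental mode has two polarizations, and along a space curve neither keeps a fixed position relative to the plane of bending.

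### 1.2 Description of the mathematical setting

#### 1.2.1 Construction of the waveguide

Let $\gamma:\mathbb R\to\mathbb R^3$ be a $\mathscr C^2$ curve parametrized by arc-length. Let $(\gamma',\mathbf e_1,\mathbf e_2)$ be a relatively parallel orthonormal frame, so that $\mathbf e_j'=-k_j\gamma'$. We put $\mathbf k=(k_1,k_2)$ and $k=k_1+ik_2$. The curvature is $\kappa=|k|$. Let $\omega$ be the disc of radius $b$ centred at the origin, and set
$$\Phi(s,\mathbf y)=\gamma(s)+y_1\mathbf e_1(s)+y_2\mathbf e_2(s),\qquad \Omega=\Phi(\mathbb R\times\omega).$$
As in [3], we assume throughout that
$$b\|\kappa\|_{L^\infty(\mathbb R)}<1\quad\text{and}\quad \Phi\text{ is injective on }\mathbb R\times\overline\omega. \tag{1}$$
Twisting the frame does not change $\Omega$.

#### 1.2.2 The Maxwell operator

For constants $\varepsilon_0,\mu_0>0$ and $c=(\varepsilon_0\mu_0)^{-1/2}$, the Maxwell operator is
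$$\mathcal A=i\begin{pmatrix}0&\varepsilon_0^{-1}\operatorname{curl}\\-\mu_0^{-1}\operatorname{curl}&0\end{pmatrix},\qquad D(\mathcal A)=H_0(\operatorname{curl},\Omega)\times H(\operatorname{curl},\Omega).$$
It is self-adjoint for the energy inner product. Let $\sqrt\lambda=1.8411838\ldots$ be the first positive zero of the derivative of the Bessel function $J_1$. Then $\lambda=3.3899577\ldots$ is the first positive Neumann eigenvalue of the unit disc. Put $a_0=c\sqrt\lambda/b$.

We use the following results of [3, §§1.3, 3.1 and Appendix C]. If $\kappa(s)\to0$ as $|s|\to\infty$, then
$$\sigma_{\rm ess}(\mathcal A)=(-\infty,-a_0]\cup\{0\}\cup[a_0,+\infty). \tag{2}$$
For the straight guide this is the whole spectrum, and the curl-free fields of $H_0(\operatorname{curl})$ are the gradients of $H^1_0$ functions.

Let $\mathcal L$ be the operator associated with the form $\|\operatorname{curl}\mathbf E\|^2$ on the divergence-free fields of $H_0(\operatorname{curl},\Omega)$. Denote its min-max values by $\Lambda_1\le\Lambda_2\le\cdots$. By the polar decomposition of $\operatorname{curl}$, the non-zero spectrum of $\mathcal A$ consists of the numbers $\pm c\sqrt\Lambda$ with $0<\Lambda\in\sigma(\mathcal L)$, and multiplicities agree.

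### 1.3 Main results

**Theorem 1.** *Assume (1) and $\kappa\not\equiv0$. Then $0<\Lambda_1<\lambda/b^2$, so that $\sigma(\mathcal A)\cap(0,a_0)\ne\emptyset$. If moreover $\kappa(s)\to0$ as $|s|\to\infty$, then*
$$\sigma_{\rm dis}(\mathcal A)\neq\emptyset .$$

**Remark 2.** The hypotheses are those of the scalar theorem [4]. The first assertion needs no decay of $\kappa$. It shows, for instance, that every helical circular guide has a strictly lower cutoff frequency than the straight one.

By scaling, we take $b=1$ from now on. The next result is quantitative, and it is uniform as $\|\kappa\|_{L^\infty}\to1$.

**Theorem 3.** *There is a universal constant $c_*>0$ with the following property. Assume (1), and let $\epsilon_1\le\epsilon_2\le\cdots$ be the min-max values in $L^2(\mathbb R;\mathbb R)$ of*
$$\mathfrak t[\chi]=\|\chi'\|_{L^2(\mathbb R)}^2-c_*\|\chi k\|^2_{H^{-1}(\mathbb R)},\qquad \chi\in H^1(\mathbb R;\mathbb R).$$
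*If $\epsilon_{2n-1}<0$, then $\Lambda_n\le\lambda-c_*|\epsilon_{2n-1}|$.*

**Corollary 4.** *Assume (1), $\gamma\in\mathscr C^3$ and $\kappa(s)\to0$ as $|s|\to\infty$. If $s\kappa(s)\to+\infty$ and $|\gamma'''(s)|=O(\kappa(s))$ as $s\to+\infty$, then $\mathcal A$ has infinitely many discrete eigenvalues in $(0,a_0)$.*

### 1.4 Structure of the paper

Section 2 writes the quadratic form of $\mathcal L$ as an integral over cross-sections. Section 3 deduces the main results from a statement about the disc alone, Proposition 7, which is proved in Section 4. That proof uses one finite numerical computation, independent of the curve. It is described, with its error bounds, in Appendix A.

## 2 Notations, functional framework

### 2.1 Spaces on the cross-section

Functions and fields are complex-valued, and all integrals over $\omega$ and $\Omega$ are divided by $\pi$. The inner product on $\omega$ is $\langle f,g\rangle=\pi^{-1}\int_\omega f\cdot\bar g$. For $|k|\le1$ we set
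$$h=1-\mathbf k\cdot\mathbf y,\qquad \|f\|_h^2=\langle hf,f\rangle,\qquad \|f\|_{1/h}^2=\langle h^{-1}f,f\rangle .$$
One has $h\le2$ and $\|1\|^2_{1/h}\le2$. The letters $C$ and $\delta$ denote positive universal constants.

Let $J(G_1,G_2)=(-G_2,G_1)$. We use the orthogonal decomposition
$$L^2(\omega)^2=\mathcal E\oplus\mathcal M,\qquad \mathcal E=\nabla H^1(\omega),\qquad \mathcal M=J\nabla H_0^1(\omega),$$
with projections $\Pi_{\mathcal E}$ and $\Pi_{\mathcal M}$. Fields in $\mathcal M$ are divergence-free and tangent to $\partial\omega$.

We work with the circularly polarized threshold mode, which carries both linear polarizations with equal weight. In polar coordinates,
$$\psi=\frac{\sqrt\lambda}{\sqrt8\,J_2(\sqrt\lambda)}\,J_1(\sqrt\lambda\,r)e^{i\vartheta}.$$
We associate with it the real-linear functional
$$\ell(G)=2\operatorname{Re}\langle G_1,\psi\rangle+2i\operatorname{Re}\langle G_2,\psi\rangle .$$

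### 2.2 The quadratic form via the Piola transform

The Piola transform $\mathbf E\mapsto (D\Phi)^\top(\mathbf E\circ\Phi)=(E_s,E_\perp)$ maps $H_0(\operatorname{curl},\Omega)$ onto $H_0(\operatorname{curl},\mathbb R\times\omega)$ and gradients to gradients [3, §2.2]. We identify $\mathbf E$ with the pair $(G,\phi)=(JE_\perp,E_s)$. The symbols $\nabla$ and $\operatorname{div}$ act on $\mathbf y$, and the three-dimensional gradient becomes
$$\operatorname{grad}v=(J\nabla v,\partial_sv).$$
Since the metric is $h^2ds^2+d\mathbf y^2$,
$$\|\mathbf E\|^2=\int_{\mathbb R}\big(\|G\|_h^2+\|\phi\|_{1/h}^2\big)ds,\qquad \|\operatorname{curl}\mathbf E\|^2=\int_{\mathbb R}\big(\|\operatorname{div}G\|_h^2+\|\partial_sG-J\nabla\phi\|_{1/h}^2\big)ds .$$
By (1), these norms are equivalent to those of the straight guide. Hence $\|\operatorname{curl}\mathbf E\|$ still controls the distance from $\mathbf E$ to $\operatorname{grad}H_0^1$, that is, $\Lambda_1>0$.

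The form to be made negative is
$$Q[\mathbf E]=\|\operatorname{curl}\mathbf E\|^2-\lambda\|\mathbf E\|^2=\int_{\mathbb R}\big(S(G)+T(\partial_sG,\phi)\big)ds, \tag{3}$$
where
$$S(G)=\|\operatorname{div}G\|_h^2-\lambda\|G\|_h^2,\qquad T(G,\phi)=\|G-J\nabla\phi\|^2_{1/h}-\lambda\|\phi\|_{1/h}^2 .$$

**Lemma 5.** *If $G\in H_0(\operatorname{div},\omega)$ and $\chi\in\mathbb R$, then*
$$S(\chi\nabla\psi+G)=S(G)-\lambda\chi\operatorname{Re}\big(\bar k\,\ell(G)\big).$$

*Proof of Lemma 5.* Since $\Delta\psi=-\lambda\psi$, integration by parts gives
$$\langle h\operatorname{div}G,\Delta\psi\rangle-\lambda\langle hG,\nabla\psi\rangle=\lambda\langle G,\nabla(h\psi)-h\nabla\psi\rangle=-\lambda\langle G,\psi\mathbf k\rangle .$$
This yields the cross term. For $G=\nabla\psi$ the right-hand side vanishes by parity, so $S(\nabla\psi)=0$. ∎

**Lemma 6.** *If $|k|<1$, $G\in\mathcal E$ and $\phi\in H_0^1(\omega)$, then*
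$$\|G-J\nabla\phi\|^2_{1/h}\ge3.9\,\|\phi\|^2_{1/h}.$$

*Proof of Lemma 6.* After a rotation, $\mathbf k=(\kappa,0)$, so that $\kappa/h\le(1-y_1)^{-1}$. For $\zeta\in H_0^1(\omega)$, put $g=h^{1/2}\zeta$ and extend it by zero to $(-1,1)^2$. Let $j_{0,1}$ be the first zero of $J_0$. Then
$$\|\nabla\zeta\|_h^2=\|\nabla g\|^2-\tfrac14\|\kappa g/h\|^2\ge\tfrac14(j_{0,1}^2+\pi^2)\|g\|^2\ge3.9\,\|\zeta\|_h^2 .$$
Here we used Poincaré's inequality in $y_2$. In the variable $t=1-y_1$ we used the bound $-\partial_t^2-\frac1{4t^2}\ge j_{0,1}^2/4$ on $(0,2)$, which is Poincaré's inequality for radial functions on the disc of radius 2.

Now let $\zeta\in H_0^1(\omega)$ solve $-\Delta\zeta=\phi/h$. As $h$ is affine, $\|\nabla\zeta\|_h^2=\operatorname{Re}\langle\phi,\zeta\rangle$. Hence $\|\nabla\zeta\|_h\le3.9^{-1/2}\|\phi\|_{1/h}$. Since $G\perp J\nabla\zeta$,
$$\|\phi\|^2_{1/h}=\langle J\nabla\phi-G,J\nabla\zeta\rangle\le\|G-J\nabla\phi\|_{1/h}\,\|\nabla\zeta\|_h ,$$
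and the claim follows. ∎

## 3 Discrete eigenvalues

### 3.1 Outline of the proof and preliminaries

As in [10, 3], we start from the threshold mode multiplied by a cut-off, $\mathbf E_0=(\chi\nabla\psi,0)$. We add a corrector $\mathbf A$. Projecting $\mathbf E_0+\mathbf A$ onto the divergence-free fields amounts to *maximizing* $Q[\mathbf E_0+\mathbf A+\operatorname{grad}v]$ over $v$. The maximizer depends non-locally on the curve and is hard to estimate.

We therefore exchange the minimum over $\mathbf A$ with the maximum over $v$. It then suffices to find a good corrector for each *given* $v$, and this can be done one cross-section at a time. The corrector is a non-linear function of five real moments of $v(s,\cdot)$.

Let $W=\mathbb C\times\mathbb R\times\mathbb C$, with its real Euclidean product $z\cdot w$.

**Proposition 7.** *There exist bounded real-linear maps $\mathbf a:W\to\mathcal E$ and $\xi:\mathcal M\to W$, a Lipschitz map $F:W\to W$ with $F(0)=0$ and $F_1(w)=w_1$, a set $\mathcal C\subset W\times W$ and a constant $\lambda_0<\lambda$, such that the following hold for all $|k|<1$, $\mathbf m\in\mathcal M$ and $u\in W$.*

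*(i) The field $\mathbf a(u)$ is polynomial and tangent to $\partial\omega$. Moreover,*
$$S(\mathbf a(u))\ge\delta|u|^2,\qquad \ell(\mathbf m+\mathbf a(u))=u_1-\xi_1(\mathbf m).$$

*(ii) For every smooth path $w:\mathbb R\to W$, one has $(w',(F\circ w)')\in\mathcal C$ almost everywhere.*

*(iii) The field $G=\mathbf m+\mathbf a(F(\xi(\mathbf m)))$ satisfies $\|\operatorname{div}G\|_h^2\le\lambda_0\|G\|_h^2$.*

*(iv) If $(\xi(\mathbf m),u)\in\mathcal C$, there is $\phi\in H_0^1(\omega)$ with $\|\mathbf m+\mathbf a(u)-J\nabla\phi\|_{1/h}^2\le\lambda_0\|\phi\|_{1/h}^2$.*

Its proof is postponed to Section 4. It provides the following trial fields.

**Proposition 8.** *There is a real-linear map $\chi\mapsto\mathbf E_\chi$ from $H^1(\mathbb R;\mathbb R)$ to the divergence-free fields of $H_0(\operatorname{curl},\Omega)$ such that, with universal positive constants,*
$$Q[\mathbf E_\chi]\le C_1\|\chi'\|_{L^2}^2-c_1\|\chi k\|^2_{H^{-1}},\qquad \|\mathbf E_\chi\|^2\le C_2\|\chi\|^2_{H^1}.$$

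### 3.2 Proofs of the main results

*Proof of Theorem 3.* Take $c_*=\min\{1,c_1/C_1,C_1/(2C_2)\}$. Let $0<\epsilon<|\epsilon_{2n-1}|$, and choose a space of real dimension $2n-1$ on which $\mathfrak t[\chi]\le-\epsilon\|\chi\|^2_{L^2}$. On this space $\|\chi'\|_{L^2}\le\|\chi\|_{L^2}$. Proposition 8 gives
$$Q[\mathbf E_\chi]\le-C_1\epsilon\|\chi\|^2_{L^2}\le-c_*\epsilon\|\mathbf E_\chi\|^2 .$$
In particular, $\chi\mapsto\mathbf E_\chi$ is injective there. Its image therefore contains a non-zero field orthogonal to any $n-1$ given complex fields. The max-min principle yields $\Lambda_n\le\lambda-c_*\epsilon$, and we let $\epsilon\to|\epsilon_{2n-1}|$. ∎

*Proof of Theorem 1.* Choose $f\in\mathscr C_c^\infty(\mathbb R)$ with $\int\bar kf\ne0$. Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is a real test function equal to 1 near the origin. Then $\|\chi_R'\|_{L^2}\to0$, whereas $\|\chi_Rk\|_{H^{-1}}\ge|\int\bar kf|/\|f\|_{H^1}$ for large $R$. Thus $\epsilon_1<0$, and $\Lambda_1<\lambda$ by Theorem 3. We saw in §2.2 that $\Lambda_1>0$. The last assertion follows from (2). ∎

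*Proof of Corollary 4.* Fix $\eta\in(0,1)$ and a real non-zero $\chi_0\in\mathscr C_c^\infty(1,2)$. The functions $\chi_0(2^{-j}\cdot)$ have disjoint supports, and $s\kappa(s)\to\infty$. Hence, for $j_0$ large, every linear combination $\chi$ of those with $j\ge j_0$ satisfies $\|\chi'\|_{L^2}\le\eta\|\chi k\|_{L^2}$.

Since $|k'|\le|\gamma'''|=O(\kappa)$, we get $\|\chi k\|_{H^1}\le K\|\chi k\|_{L^2}$, with $K$ independent of $\eta$. By duality, $\|\chi k\|_{H^{-1}}\ge K^{-1}\|\chi k\|_{L^2}$. If $\eta^2<c_*K^{-2}$, the form $\mathfrak t$ is negative on an infinite-dimensional space. Theorem 3 and (2) conclude the proof. ∎

### 3.3 Construction of the trial fields

*Proof of Proposition 8.*

**Step 1: the space of correctors.** Consider the real vector space
$$\mathcal X=\{(\mathbf a(u),\phi):\ u\in H^1(\mathbb R;W),\ \phi\in L^2(\mathbb R;H_0^1(\omega))\}.$$
For smooth compactly supported $u$ and $\phi$, these fields have zero tangential trace. By density, $\mathcal X\subset H_0(\operatorname{curl})$. Proposition 7(i), Lemma 6 and the inequality $\lambda<3.9$ give
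$$Q[\mathbf A]\ge\delta\|\mathbf A\|^2_{H(\operatorname{curl},\Omega)},\qquad \mathbf A\in\mathcal X. \tag{4}$$
Since $h\le 2$ and $\mathbf a(u')\perp J\nabla\phi$, this norm controls $\|u\|_{H^1}$ and $\|\nabla\phi\|_{L^2}$. So $\mathcal X$ is closed.

**Step 2: a saddle point.** On $\mathcal X\times H_0^1(\Omega)$, consider the real bilinear form
$$\big((\mathbf A,v),(\tilde{\mathbf A},\tilde v)\big)\mapsto\operatorname{Re}Q[\mathbf A+\operatorname{grad}v,\ \tilde{\mathbf A}-\operatorname{grad}\tilde v].$$
The change of sign is the device known as $T$-coercivity [5]. On the diagonal this form equals $Q[\mathbf A]+\lambda\|\operatorname{grad}v\|^2$, so it is coercive by (4).

By the Lax–Milgram theorem, there is a unique pair $(\mathbf A_*,v_*)$ such that $\mathbf E_\chi=\mathbf E_0+\mathbf A_*+\operatorname{grad}v_*$ satisfies
$$\operatorname{Re}Q[\mathbf E_\chi,\mathbf A+\operatorname{grad}v]=0\quad\text{for all }(\mathbf A,v).$$
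The field $\mathbf E_\chi$ is real-linear in $\chi$, and $\|\mathbf E_\chi\|\le C\|\mathbf E_0\|_{H(\operatorname{curl},\Omega)}\le C\|\chi\|_{H^1}$. Taking $\mathbf A=0$ shows that it is divergence-free. For all $(\mathbf A,v)$,
$$Q[\mathbf E_0+\mathbf A+\operatorname{grad}v]=Q[\mathbf E_\chi]+Q[\mathbf A-\mathbf A_*+\operatorname{grad}(v-v_*)].$$
By (4), the last term is at least $-C\|\operatorname{grad}(v-v_*)\|^2$. Approximating $v_*$ by test functions, we obtain
$$Q[\mathbf E_\chi]\le\sup_{v\in\mathscr C_c^\infty(\mathbb R\times\omega)}\ \inf_{\mathbf A\in\mathcal X}Q[\mathbf E_0+\mathbf A+\operatorname{grad}v]. \tag{5}$$

**Step 3: a corrector for each $v$.** Fix $v\in\mathscr C_c^\infty(\mathbb R\times\omega)$ and $f\in H^1(\mathbb R;\mathbb C)$. Put
$$\mathbf m=J\nabla v,\qquad u=F(\xi(\mathbf m)),\qquad G=\mathbf m+\mathbf a(u),\qquad \tilde G=\chi\nabla\psi+G+\mathbf a(f,0,0).$$
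The function $s\mapsto u(s)$ is Lipschitz and compactly supported.

By Proposition 7(i), $\ell(G+\mathbf a(f,0,0))=f$. Lemma 5 and Proposition 7(iii) give
$$S(\tilde G)=S\big(G+\mathbf a(f,0,0)\big)-\lambda\chi\operatorname{Re}(\bar kf)\le C|f|^2-\lambda\chi\operatorname{Re}(\bar kf). \tag{6}$$
Here the cross terms between $G$ and $\mathbf a(f,0,0)$ are absorbed by Young's inequality, because $\lambda_0<\lambda$.

By Proposition 7(ii), $(\xi(\partial_s\mathbf m),u')\in\mathcal C$ for almost every $s$. So (iv) applies to $\partial_sG$, and in the same way
$$\min_{\phi\in H_0^1(\omega)}T(\partial_s\tilde G,\phi)\le C\|\chi'\nabla\psi+\mathbf a(f',0,0)\|^2_{1/h}\le C(|\chi'|^2+|f'|^2). \tag{7}$$
By Lemma 6, $T(0,\cdot)$ is coercive on $H_0^1(\omega)$. The minimizer $\phi(s)$ in (7) is therefore unique, and it is a bounded linear function of $\partial_s\tilde G(s)$ which depends continuously on $k(s)$. By (1), $\phi\in L^2(\mathbb R;H_0^1(\omega))$. Thus
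$$\mathbf A=\big(\mathbf a(u+(f,0,0)),\ \phi-\partial_sv\big)\in\mathcal X,\qquad \mathbf E_0+\mathbf A+\operatorname{grad}v=(\tilde G,\phi).$$

**Step 4: conclusion.** The bounds (6) and (7) do not depend on $v$. With (3) and (5), they give
$$Q[\mathbf E_\chi]\le C\|\chi'\|^2_{L^2}+C\|f\|_{H^1}^2-\lambda\operatorname{Re}\int_{\mathbb R}\chi\bar kf\,ds .$$
The infimum over $f$ of the last two terms is $-\frac{\lambda^2}{4C}\|\chi k\|^2_{H^{-1}}$. ∎

## 4 The inequalities on the cross-section

In §4.1 and §4.2 we construct the objects of Proposition 7. In §4.3 we reduce the proposition to a finite-dimensional statement at $k=1$, which is proved in §4.4.

### 4.1 Zernike bases

Write $y=y_1+iy_2$, $n=p+q$ and $d_n=(n(n+1))^{-1/2}$. Let $Z_{pq}$, $p,q\ge0$, be the orthonormal Zernike polynomials, where the leading term of $Z_{pq}$ is a positive multiple of $y^p\bar y^q$. We use their classical recurrence and differentiation formulas [11]. One has $\overline{Z_{pq}}=Z_{qp}$ and
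$$yZ_{pq}=(p+1)d_{n+1}Z_{p+1,q}+q\,d_nZ_{p,q-1}, \tag{8}$$
the last term being absent if $q=0$.

Denote by $[f,g]$ the field $G$ with $G_1-iG_2=\sqrt2f$ and $G_1+iG_2=\sqrt2g$. For $p,q\ge1$, set
$$E_{pq}=\tfrac1{\sqrt2}[Z_{p-1,q},Z_{p,q-1}]=\frac1{2\sqrt n}\nabla\Big(\frac{Z_{pq}}{\sqrt{n+1}}-\frac{Z_{p-1,q-1}}{\sqrt{n-1}}\Big),$$
$$M_{pq}=\tfrac1{\sqrt2}[Z_{p-1,q},-Z_{p,q-1}]=iJE_{pq}.$$
The potential of $E_{pq}$ vanishes on $\partial\omega$. For $n\ge1$, set also
$$E_{n0}=[Z_{n-1,0},0]=\tfrac{d_n}{\sqrt2}\nabla Z_{n0},\qquad E_{0n}=[0,Z_{0,n-1}]=\tfrac{d_n}{\sqrt2}\nabla Z_{0n}.$$
The $E_{pq}$ and the $M_{pq}$ are orthonormal bases of $\mathcal E$ and $\mathcal M$ respectively (compare [13]). We call $n=p+q$ their *level*. Moreover,
$$\operatorname{curl}M_{pq}=2i\sqrt n\sum_{j=1}^{\min(p,q)}\sqrt{n-2j+1}\,Z_{p-j,q-j}. \tag{9}$$

For $\beta$ of mean zero, define $\mathcal I\beta\in\mathcal E$ by $\langle\mathcal I\beta,\nabla g\rangle=\langle\beta,g\rangle$ for all $g\in H^1(\omega)$. This field is tangent to $\partial\omega$, and $\operatorname{div}\mathcal I\beta=-\beta$. Testing with the potentials above gives
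$$\mathcal IZ_{pq}=\tfrac12\big(\tau_{pq}d_nE_{pq}-d_{n+1}E_{p+1,q+1}\big), \tag{10}$$
where $\tau_{pq}=\sqrt2$ if $pq=0$, and $\tau_{pq}=1$ otherwise. From $\langle y_1M_{pq},\nabla g\rangle=-\langle(M_{pq})_1,g\rangle$ we obtain
$$\Pi_{\mathcal E}(y_1M_{pq})=\tfrac12\mathcal I(Z_{p,q-1}-Z_{p-1,q}). \tag{11}$$

Finally, the classical Bessel integral for Zernike polynomials gives
$$\psi=\sum_{j\ge0}\psi_jZ_{j+1,j},\qquad \psi_j=(-1)^j\sqrt{j+1}\,\frac{J_{2j+2}(\sqrt\lambda)}{J_2(\sqrt\lambda)}.$$
From the power series of the Bessel functions,
$$\psi_0=1,\quad\psi_1=-0.112761\ldots,\quad\psi_2=0.004101\ldots,\quad|\psi_3|<7.4\cdot10^{-5},\quad|\psi_{j+1}|\le\tfrac1{50}|\psi_j|\ \ (j\ge2). \tag{12}$$

### 4.2 Definition of the maps

For $u,z\in W$, we set $\mathbf a(u)=\sqrt\lambda\,\mathcal I\beta(u)$, where
$$\beta(u)=\bar u_1Z_{20}+\alpha u_1Z_{11}+u_2Z_{21}+\bar u_3Z_{30}+\tfrac12u_3(Z_{01}+Z_{12}),$$
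and
$$\mathbf b(z)=z_1M_{11}+\sum_{j\ge1}\psi_j\big(z_1M_{j+1,j+1}-\bar z_1M_{j+2,j}\big)+z_2M_{21}+z_3M_{12}.$$
The constant $\alpha\approx0.538135$ is defined by
$$\frac{2+\alpha}{2\sqrt6}-\frac{(1+\alpha)\psi_1}{4\sqrt3}=\frac1{\sqrt\lambda}.$$
We define $\xi:\mathcal M\to W$ by $z\cdot\xi(\mathbf m)=\operatorname{Re}\langle\mathbf m,\mathbf b(z)\rangle$ for all $z\in W$. Since $\ell([f,g])=\sqrt2\big(\overline{\langle f,\psi\rangle}+\langle g,\psi\rangle\big)$, formula (10) and the choice of $\alpha$ give the exact identity
$$\ell(\mathbf m+\mathbf a(u))=u_1-\xi_1(\mathbf m). \tag{13}$$

For $w\in W$ and $\nu\in\mathbb C$, put
$$u(w,\nu)=\big(w_1,\ \tfrac35w_2,\ \tfrac25w_3+\nu\big),\qquad B(w)=\tfrac1{36}|w_1|^2+\tfrac9{400}w_2^2 .$$
Let $\rho(w)$ be the point of the interval $[-|w_1|/12,\,|w_1|/12]$ nearest to $3w_2/20$. Put $\nu(w)=\rho(w)\,w_1/\bar w_1$, with $\nu(w)=0$ if $w_1=0$. We define
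$$F(w)=u(w,\nu(w)),\qquad \mathcal C=\{(w,u(w,\nu)):\ |\nu|^2\le B(w)\}.$$

**Remark 9 (rotations).** Rotate functions and fields by an angle $t$, and multiply them by $e^{it}$. This multiplies $Z_{pq}$, $E_{pq}$ and $M_{pq}$ by $e^{i(1-p+q)t}$. It preserves the weighted norms if $k$ is replaced by $e^{it}k$. Let it act on $W$ by $w\mapsto(e^{it}w_1,w_2,e^{2it}w_3)$. Then $\mathbf a$, $\mathbf b$, $\xi$ and $F$ are equivariant, and $\mathcal C$ is invariant. So each statement below that is proved for $k=1$ holds for all $|k|=1$.

### 4.3 Proof of Proposition 7

Introduce the forms
$$P_k(u)=\|\beta(u)\|_h^2-\|\mathbf a(u)\|_h^2,\qquad R_k(z)=\lambda^{-1}\|\operatorname{curl}\mathbf b(z)\|_h^2-\|\mathbf b(z)\|_h^2 .$$
By (8)–(10) and (12), with coefficients rounded to five decimals,
$$\begin{aligned}P_1(u)&=0.87511|u_1|^2+0.88700\,u_2^2+1.09088|u_3|^2-2\operatorname{Re}\big[\bar u_1(0.27915\,u_2+0.44716\,u_3)\big],\\ R_1(z)&=|z_1|^2+6.07973\,(z_2^2+|z_3|^2)-2\operatorname{Re}\big[\bar z_1(1.12268\,z_2+0.72257\,z_3)\big].\end{aligned} \tag{14}$$
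Completing squares shows that both are positive definite. They are affine in $k$, so Remark 9 gives
$$P_k(u)\ge\delta|u|^2,\qquad R_k(z)\ge\delta|z|^2\qquad(|k|\le1). \tag{15}$$

For $\mathcal Y\in\{\mathcal E,\mathcal M\}$ and $\mathbf r\in L^2(\omega)^2$, let
$$\Gamma_{\mathcal Y}(\mathbf r)=\sup_{G\in\mathcal Y}\big(2\operatorname{Re}\langle\mathbf r,G\rangle-\|G\|_h^2\big).$$
This is the square of a seminorm, possibly infinite when $|k|=1$, and it depends only on $\Pi_{\mathcal Y}\mathbf r$. Define
$$U_k(z,u)=\Gamma_{\mathcal M}\big(\mathbf b(z)-h\mathbf a(u)\big)+P_k(u),\qquad V_k(z,u)=\Gamma_{\mathcal E}\big(\mathbf a(u)+h\mathbf b(z)\big)+R_k(z).$$

**Lemma 10.** *The quadratic forms $U_1$ and $V_1$ on $W\times W$ are finite, and*

*(a) $\max_z\big(2z\cdot w-U_1(z,F(w))\big)\ge\delta|w|^2$ for all $w\in W$;*

*(b) $\max_z\big(2z\cdot w-V_1(z,u)\big)\ge\delta|w|^2$ for all $(w,u)\in\mathcal C$.*

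We prove this lemma in §4.4.

*Proof of Proposition 7.* Point (i) follows from (13) and (15), since $S(\mathbf a(u))=\lambda P_k(u)$.

**Step 1: proof of (ii).** Where $w_1\neq0$, write $w_1=re^{it}$, so that $\nu=\rho e^{2it}$. Almost everywhere, $|\rho'|$ equals $\frac3{20}|w_2'|$ or $\frac1{12}|r'|$. Since $|\rho|\le r/12$,
$$|\nu'|^2=\rho'^2+4\rho^2t'^2\le\tfrac9{400}w_2'^2+\tfrac1{36}(r'^2+r^2t'^2)=B(w').$$
As $\nu$ is continuous and vanishes where $w_1=0$, this also shows that $F$ is Lipschitz. On the set where $w_1(s)=0$, one has $\nu'=0$ almost everywhere.

**Step 2: proof of (iii).** Let $w=\xi(\mathbf m)$, $u=F(w)$ and $G=\mathbf m+\mathbf a(u)$. For $k=1$ and any $z$, the definition of $\Gamma_{\mathcal M}$ gives
$$\|G\|_h^2-\|\beta(u)\|_h^2=\|\mathbf m\|_h^2+2\operatorname{Re}\langle h\mathbf a(u),\mathbf m\rangle-P_1(u)\ge2z\cdot w-U_1(z,u).$$
By Lemma 10(a), the left-hand side is at least $\delta|w|^2$. It is affine in $k$, so by Remark 9 the same bound holds for all $|k|\le1$. Point (iii) follows, because $\|\beta(u)\|_h^2\le C|w|^2$ and $\operatorname{div}G=-\sqrt\lambda\,\beta(u)$.

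**Step 3: Lemma 10(b) holds for all $|k|\le1$.** Every point $(w^0,u(w^0,\nu^0))$ of $\mathcal C$ lies on the graph of a real-linear map $L:W\to W$ whose graph is contained in $\mathcal C$. Indeed, take
$$Lw=u\Big(w,\ \nu^0\,\frac{B(w,w^0)}{B(w^0)}\Big),$$
where $B(\cdot,\cdot)$ is the polar form of $B$. If $B(w^0)=0$, take $Lw=u(w,0)$.

Fix such an $L$, and write $k=\theta k_++(1-\theta)k_-$ with $|k_\pm|=1$ and $0\le\theta\le1$. The maximizer $z$ of $2z\cdot w-V_{k_\pm}(z,Lw)$ is a linear function of $w$. It is non-zero for $w\ne0$, by Lemma 10(b) and because $V_{k_\pm}\ge0$. Hence each $z\in W$ is the maximizer for a unique $w_\pm(z)$.

Put $w(z)=\theta w_+(z)+(1-\theta)w_-(z)$. For fixed $z$, the function $V_k(z,u)$ is a supremum of affine functions of $(k,u)$, so it is convex. Therefore
$$2z\cdot w(z)-V_k(z,Lw(z))\ge\delta\big(\theta|w_+|^2+(1-\theta)|w_-|^2\big)\ge\delta|w(z)|^2 .$$
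Since $V_k\ge R_k$, this and (15) give $|z|\le C|w(z)|$. The linear map $z\mapsto w(z)$ is thus injective, and hence onto. We conclude that for every $(w,u)\in\mathcal C$ there is $z$ with
$$V_k(z,u)-2z\cdot w\le-\delta|w|^2,\qquad|z|\le C|w|. \tag{16}$$

**Step 4: proof of (iv).** Let $|k|<1$, $w=\xi(\mathbf m)$ and $G=\mathbf m+\mathbf a(u)$. Take $z$ as in (16), and write $\mathbf b=\mathbf b(z)$. The supremum defining $\Gamma_{\mathcal E}(\mathbf a(u)+h\mathbf b)$ is attained at some $\mathbf e\in\mathcal E$, and it equals $\|\mathbf e\|_h^2$. The Euler equation says that
$$G+h\mathbf b-h\mathbf e=J\nabla\phi\quad\text{for some }\phi\in H_0^1(\omega).$$
We expand $\|\mathbf e\|_h^2=\|G-J\nabla\phi+h\mathbf b\|_{1/h}^2$, using $\operatorname{Re}\langle G,\mathbf b\rangle=z\cdot w$ and $\langle J\nabla\phi,\mathbf b\rangle=-\langle\phi,\operatorname{curl}\mathbf b\rangle$. This gives
$$\|G-J\nabla\phi\|^2_{1/h}=\|\mathbf e\|_h^2-\|\mathbf b\|_h^2-2z\cdot w-2\operatorname{Re}\langle\phi,\operatorname{curl}\mathbf b\rangle .$$
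By Young's inequality,
$$\|G-J\nabla\phi\|^2_{1/h}-\lambda_0\|\phi\|^2_{1/h}\le V_k(z,u)-2z\cdot w+(\lambda_0^{-1}-\lambda^{-1})\|\operatorname{curl}\mathbf b\|_h^2 .$$
By (16), the right-hand side is non-positive for a universal $\lambda_0<\lambda$ close enough to $\lambda$. ∎

### 4.4 Proof of Lemma 10

From now on $k=1$. Multiplication by $y_1$ has a real matrix in the bases of §4.1. Each of $U_1$ and $V_1$ is therefore the sum of a form in $x_+$ and a form in $x_-$, where $x=(z,u)$ and
$$x_+=(\operatorname{Re}z_1,z_2,\operatorname{Re}z_3,\operatorname{Re}u_1,u_2,\operatorname{Re}u_3),\qquad x_-=(\operatorname{Im}z_1,\operatorname{Im}z_3,\operatorname{Im}u_1,\operatorname{Im}u_3).$$
All matrices below are symmetric, and we display their upper triangles. The next lemma is proved in Appendix A.

**Lemma 11.** *One has $U_1\le\widehat U$ and $V_1\le\widehat V$, where*
$$\widehat U=\sum_\pm x_\pm^\top\mathsf U_\pm x_\pm+0.001|x|^2+0.002|z_1|^2,\qquad \widehat V=\sum_\pm x_\pm^\top\mathsf V_\pm x_\pm+0.002|x|^2+0.008|z_1|^2,$$
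$$\mathsf U_+=\begin{pmatrix}1.4809&0.7837&0.7122&0.0735&-0.0457&-0.1431\\&1.8659&0.6340&0.1416&-0.0252&-0.0358\\&&1.8659&0.0931&-0.0076&-0.0689\\&&&0.8877&-0.2814&-0.4508\\&&&&0.8906&0.0015\\&&&&&1.1126\end{pmatrix},$$
$$\mathsf V_+=\begin{pmatrix}1.1719&-1.1024&-0.7042&-0.0727&0.0326&0.1063\\&6.1309&-0.0143&-0.0917&0.0078&-0.0253\\&&6.1309&-0.0441&-0.0128&0.0136\\&&&0.6426&0.0674&0.2619\\&&&&0.1573&0.0518\\&&&&&0.6313\end{pmatrix},$$
$$\mathsf U_-=\begin{pmatrix}1.2993&0.6012&-0.0479&-0.1701\\&1.8659&-0.0198&-0.1159\\&&0.9027&-0.4316\\&&&1.1243\end{pmatrix},\qquad \mathsf V_-=\begin{pmatrix}1.1654&-0.7037&0.0635&0.1540\\&6.1309&-0.0236&0.0234\\&&0.5395&0.2013\\&&&0.5945\end{pmatrix}.$$

*Proof of Lemma 10.* It suffices to treat $\widehat U$ and $\widehat V$. For a form $X=z^\top\mathsf Rz+2z^\top\mathsf Hu+u^\top\mathsf Su$ with $\mathsf R>0$, put
$$X^*(w,u):=\max_z\big(2z\cdot w-X(z,u)\big)=(w-\mathsf Hu)^\top\mathsf R^{-1}(w-\mathsf Hu)-u^\top\mathsf Su .$$
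We handle the constraints on $\nu$ by multipliers, as in the S-procedure of control theory [2]. Set
$$\mathcal S(w,\nu)=\widehat U^*(w,u(w,\nu))-\operatorname{Re}(\nu\bar w_1)+\tfrac52|\nu|^2,$$
$$\mathcal T(w,\nu)=\widehat V^*(w,u(w,\nu))+3\big(|\nu|^2-B(w)\big).$$
Each is the sum of a form in $(\operatorname{Re}w_1,w_2,\operatorname{Re}w_3,\operatorname{Re}\nu)$ and a form in $(\operatorname{Im}w_1,\operatorname{Im}w_3,\operatorname{Im}\nu)$. Their coefficients are rational numbers, which we display to four decimals.

**Step 1: proof of (b).** The matrices of $\mathcal T$ are
$$\begin{pmatrix}0.6009&0.1692&-0.0078&-0.3869\\&0.0653&0.0040&-0.0454\\&&0.0660&-0.2639\\&&&2.3787\end{pmatrix},\qquad\begin{pmatrix}0.1811&-0.0320&-0.3358\\&0.0671&-0.2498\\&&2.4260\end{pmatrix}.$$
Eliminating the variables from last to first gives the pivots
$$2.379,\ \ 0.037,\ \ 0.064,\ \ 0.069\qquad\text{and}\qquad2.426,\ \ 0.041,\ \ 0.027 .$$
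So $\mathcal T$ is positive definite. On $\mathcal C$ one has $\widehat V^*\ge\mathcal T$, which proves (b).

**Step 2: proof of (a).** The matrices of $\mathcal S$ are
$$\begin{pmatrix}0.0863&-0.1949&-0.0657&0.0553\\&0.3921&-0.1365&-0.0266\\&&0.5041&-0.4346\\&&&1.4013\end{pmatrix},\qquad\begin{pmatrix}0.0749&-0.0689&0.0576\\&0.4716&-0.4174\\&&1.3978\end{pmatrix}.$$
They are positive definite in $(w_3,\nu)$. Minimizing over these variables leaves
$$\begin{pmatrix}0.0777&-0.2129\\&0.3349\end{pmatrix}\qquad\text{and}\qquad 0.0649 .$$
Write $w_1=\sigma+i\tau$. For $\nu=\nu(w)$ we have $\operatorname{Re}(\nu\bar w_1)=\rho\sigma$ and $|\nu|=|\rho|$. Hence
$$\widehat U^*(w,F(w))\ge g:=0.077\sigma^2+0.064\tau^2-0.426\,\sigma w_2+0.334\,w_2^2+\rho\sigma-\tfrac52\rho^2 .$$
We claim that $g>0$ if $(w_1,w_2)\neq0$.

If $\rho=3w_2/20$, then
$$g\ge0.077\sigma^2-0.276\,\sigma w_2+0.277\,w_2^2+0.064\tau^2,$$
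which is positive definite. If $w_1=0$, then $g=0.334\,w_2^2$.

In the remaining case, by homogeneity and the symmetry $w\mapsto-w$, we may assume that $|w_1|=1$, $\rho=1/12$ and $w_2\ge5/9$. Then
$$g\ge0.046+0.013\sigma^2-\big(0.426\,w_2-\tfrac1{12}\big)\sigma+0.334\,w_2^2 .$$
This is positive for $\sigma\le0$. For $0\le\sigma\le1$, minimizing over $w_2$ gives
$$g\ge0.046+0.083\,\sigma-0.123\,\sigma^2\ge0.006 .$$
The claim is proved.

If $w_1=w_2=0$ and $w_3\ne0$, then $\widehat U^*(w,F(w))=\mathcal S(w,0)>0$. Thus $w\mapsto\widehat U^*(w,F(w))$ is continuous, homogeneous of degree two and positive away from the origin. This proves (a). ∎

## Appendix A. Proof of Lemma 11

Here $h=1-y_1$, and
$$U_1=\Gamma_{\mathcal M}\big(\mathbf b(z)+y_1\mathbf a(u)\big)+P_1(u),\qquad V_1=\Gamma_{\mathcal E}\big(\mathbf a(u)-y_1\mathbf b(z)\big)+R_1(z).$$

**Step 1: reduction to six levels.** By (8), multiplication by $y_1$ couples only consecutive degrees. Its block between the degrees $n-1$ and $n$ has non-negative entries, row sums $(n+1)d_n/2$ and column sums $nd_n/2$. By Schur's test, this block has norm at most $1/2$.

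Let $g_n$ be the norm of the level-$n$ part of a field $G$, with $g_0=0$. Let $G_{\le6}$ be the part of $G$ of level at most six. It follows that
$$\|G\|_h^2\ge\tfrac12\sum_{n\ge0}(g_{n+1}-g_n)^2,\qquad \|G\|_h^2\ge\|G_{\le6}\|_h^2-\tfrac12g_6^2 . \tag{17}$$
The first inequality gives $g_n^2\le2n\|G\|_h^2$. Hence
$$\Gamma_{\mathcal Y}(\mathbf r)\le2n\|\mathbf r\|^2\qquad\text{if }\mathbf r\text{ has level }n. \tag{18}$$

Let $K_n$ be the matrix of $y_1$ between the levels $n$ and $n+1$ of $\mathcal Y$. By (8), its non-zero entries are
$$\langle y_1E_{pq},E_{p+1,q}\rangle=\langle y_1M_{pq},M_{p+1,q}\rangle=\tfrac{2p+1}4d_n\qquad(p,q\ge1),$$
$$\langle y_1E_{n0},E_{n+1,0}\rangle=\tfrac n2d_n,\qquad\langle y_1E_{0n},E_{1n}\rangle=\tfrac1{\sqrt8}d_n,$$
together with those obtained by exchanging the two indices.

Suppose that $\Pi_{\mathcal Y}\mathbf r$ has only levels at most six, with coefficient vectors $r_1,\dots,r_6$. We use the second inequality in (17) and complete the squares, level by level. This gives
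$$\Gamma_{\mathcal Y}(\mathbf r)\le\Gamma^\sharp_{\mathcal Y}(\mathbf r):=\sum_{n\le6}\tilde r_n^{\,*}D_n^{-1}\tilde r_n, \tag{19}$$
where
$$D_6=\tfrac12I,\qquad D_n=I-K_nD_{n+1}^{-1}K_n^\top,\qquad\tilde r_6=r_6,\qquad\tilde r_n=r_n+K_nD_{n+1}^{-1}\tilde r_{n+1}.$$
By induction, $D_n\ge\frac12I$ and $\|K_nD_{n+1}^{-1}\|\le1$. In particular, the recursion does not amplify rounding errors.

**Step 2: the finite computation.** Let $\mathbf b_N$ be $\mathbf b$ with the sum restricted to $j\le N$. The matrices $\mathsf U_\pm$ and $\mathsf V_\pm$ are those of
$$\Gamma^\sharp_{\mathcal M}\big(\mathbf b_2(z)+y_1\mathbf a(u)\big)+P_1(u)\qquad\text{and}\qquad\Gamma^\sharp_{\mathcal E}\big(\mathbf a(u)-y_1\mathbf b_1(z)\big)+R_1(z), \tag{20}$$
with an error below $10^{-4}$ in each entry. They were obtained from (14) and (19) in six-decimal arithmetic and then rounded. We record the intermediate values.

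The recursion splits under the exchange of the two indices. For $X=E$ or $M$, we use the basis $(X_{pq}\pm X_{qp})/\sqrt2$ with $p>q$, ordered by decreasing $p$. In the symmetric part it is followed by $X_{pp}$. The table lists the diagonal of $D_n$ and then, after a semicolon, its upper off-diagonal entries row by row.

| | symmetric part | antisymmetric part |
|---|---|---|
| $\mathcal M$, $D_5$ | 0.625, 0.5875; −0.0875 | 0.625, 0.79583; −0.0875 |
| $\mathcal M$, $D_4$ | 0.66895, 0.72838; −0.15288 | 0.69183 |
| $\mathcal M$, $D_3$ | 0.58752 | 0.81179 |
| $\mathcal M$, $D_2$ | 0.68086 | (empty) |
| $\mathcal E$, $D_5$ | 0.575, 0.625, 0.5875; −0.05303, 0, −0.0875 | 0.575, 0.625, 0.79583; −0.05303, 0, −0.0875 |
| $\mathcal E$, $D_4$ | 0.62833, 0.66667, 0.72833; −0.08250, −0.01167, −0.15321 | 0.62847, 0.68964; −0.08075 |
| $\mathcal E$, $D_3$ | 0.66009, 0.58004; −0.11320 | 0.66505, 0.80831; −0.08377 |
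| $\mathcal E$, $D_2$ | 0.66556, 0.66556; −0.16556 | 0.70135 |
| $\mathcal E$, $D_1$ | 0.5 | 0.82177 |

For the first form in (20), formulas (10) and (11) give
$$\begin{aligned}\Pi_{\mathcal M}(y_1\mathbf a(u))={}&\bar u_1\big(0.09589\,M_{21}+0.01486\,(M_{41}-M_{32})\big)\\&+u_1\big(0.03096\,(M_{12}-M_{21})+0.00799\,(M_{32}-M_{23})\big)\\&+u_2\big(-0.02712\,M_{11}+0.03069\,(M_{22}-M_{31})+0.00940\,(M_{42}-M_{33})\big)\\&+\bar u_3\big(0.04987\,M_{31}+0.00940\,(M_{51}-M_{42})\big)\\&+u_3\big(-0.12069\,M_{11}+0.00178\,(M_{13}-M_{22})+0.00470\,(M_{33}-M_{24})\big).\end{aligned}$$
We insert this and $\mathbf b_2(z)$ into (19). For example, the contributions of the levels $6,\dots,2$ to the first entry of $\mathsf U_+$ are
$$0.00007+0.00001+0.03117+0.00224+1.44743=1.48092 .$$

For the second form, (11) shows that the projection of the argument onto $\mathcal E$ is $\sqrt\lambda\,\mathcal If$, where
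$$\begin{aligned}f=\beta(u)-\frac1{2\sqrt\lambda}\Big(&z_1(Z_{10}-Z_{01})+\psi_1z_1(Z_{21}-Z_{12})-\psi_1\bar z_1(Z_{30}-Z_{21})\\&+z_2(Z_{20}-Z_{11})+z_3(Z_{11}-Z_{02})\Big).\end{aligned}$$
On the normalized symmetrizations of $Z_{10},Z_{20},Z_{11},Z_{30},Z_{21}$, the form $f\mapsto\Gamma_{\mathcal E}^\sharp(\sqrt\lambda\,\mathcal If)$ has the matrix
$$\begin{pmatrix}1.20653&0.29480&0.15554&0.11166&-0.03646\\&0.52024&0.06770&0.19057&0.04928\\&&0.27942&0.03328&0.08838\\&&&0.31770&0.03364\\&&&&0.18350\end{pmatrix}.$$
On the normalized antisymmetrizations of $Z_{10},Z_{20},Z_{30},Z_{21}$, it has the matrix
$$\begin{pmatrix}1.11894&0.25515&0.09174&-0.09051\\&0.50000&0.17977&0.01835\\&&0.31162&0.01673\\&&&0.13107\end{pmatrix}.$$
Substituting $f$ and adding $R_1$ gives $\mathsf V_\pm$.

The matrices have order at most six, so the rounding changes each form in (20) by at most $0.0006|x|^2$. Estimating by row sums, the two $\Gamma^\sharp$ terms in (20) are at most $3.5|x|^2$ and $1.2|x|^2$ respectively.

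**Step 3: the remaining terms of $\mathbf b$.** The $j$-th term of the sum defining $\mathbf b$ has level $2j+2$ and norm $\sqrt2|\psi_j||z_1|$. By (12) and (18),
$$\Gamma_{\mathcal M}(\mathbf b-\mathbf b_2)^{1/2}\le|z_1|\sum_{j\ge3}\sqrt{8(j+1)}\,|\psi_j|\le4.3\cdot10^{-4}|z_1| .$$

By (11), the image of this term under $\Pi_{\mathcal E}y_1$ is $\frac12\psi_j\mathcal If_j$, where
$$f_j=(z_1+\bar z_1)Z_{j+1,j}-z_1Z_{j,j+1}-\bar z_1Z_{j+2,j-1},\qquad\|f_j\|\le\sqrt6|z_1| .$$
For $j\ge2$, formulas (10) and (18) give $\Gamma_{\mathcal E}(\mathcal If_j)^{1/2}\le\|f_j\|/\sqrt{j+1}$. Hence
$$\Gamma_{\mathcal E}\big(y_1(\mathbf b-\mathbf b_1)\big)^{1/2}\le|z_1|\sum_{j\ge2}\frac{\sqrt6\,|\psi_j|}{2\sqrt{j+1}}\le0.003|z_1| .$$

By the triangle inequality, $U_1$ and $V_1$ exceed the forms (20) by at most
$$0.00161|z_1||x|+10^{-6}|z_1|^2\le0.0004|x|^2+0.002|z_1|^2$$
and
$$0.0066|z_1||x|+10^{-5}|z_1|^2\le0.0014|x|^2+0.008|z_1|^2$$
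respectively. Adding the rounding error $0.0006|x|^2$ proves Lemma 11. ∎
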